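\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Optimal constants for the Poisson-Orlicz norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Urbanik, the $L^{1}$-norm $\|f\|_{*}$ of the compensated Poisson integral of $f$ is equivalent to the gauge norm $N_{\Phi}(f)$ of an Orlicz space. We prove that $\frac12N_{\Phi}\le\|\cdot\|_{*}\le N_{\Phi}$. Both constants are optimal, and they improve those of Marcus and Rosi\'nski and of Roy.

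We then find, for real functions, the best lower and upper constants for the gauge and Orlicz norms of every Young function $\Theta$ such that $\Theta(x)/x^{2}$ is non-increasing. This assumption is unnecessary for the lower constant and cannot be dropped for the upper one. In particular, the Poisson integral has norm $2(eq)^{-1/q}$ from real $L^{p}$ to $L^{1}$, where $1<p\le2$ and $q$ is the conjugate exponent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The context: Urbanik's theorem and its constants}

Consider a Poisson process whose intensity $\mu$ is a non-atomic, infinite, $\sigma$-finite measure on a standard Borel space $(X,\mathcal{A})$. The functions that have an integrable centered stochastic integral $I_{1}(f)$ form the Orlicz space $L^{\Phi}(\mu)$, where
\[
\Phi(x):=\begin{cases}x^{2}&\text{if }0\le x\le1,\\ 2x-1&\text{if }x>1.\end{cases}
\]
Following Roy \cite{Roy}, we call $\|f\|_{*}:=\E|I_{1}(f)|$ the \emph{Poisson-Orlicz norm}. Roy showed that it detects several properties of infinite measure preserving transformations that the $L^{1}$-norm misses. It can rarely be computed, but Urbanik \cite{Urb} proved that it is equivalent to the gauge norm
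\[
N_{\Phi}(f):=\inf\Big\{a>0,\ \int_{X}\Phi(|f|/a)\,d\mu\le1\Big\}.
\]
The estimates of Marcus and Rosi\'nski \cite{MR}, which hold in Hilbert space, give
\[
0.125\,N_{\Phi}(f)\le\|f\|_{*}\le2.125\,N_{\Phi}(f).
\]
For $t>0$, set
\[
K_{t}(f):=\sup\Big\{\int_{X}|fg|\,d\mu,\ \|g\|_{2}\le1,\ \|g\|_{\infty}\le t\Big\}.
\]
These are Orlicz norms on $L^{\Phi}(\mu)$ (see Remark \ref{rem:Kt} for the normalization). Roy proved the inequality $\|f\|_{*}\le K_{2}(f)$, whose constant $1$ is optimal, and deduced $\|f\|_{*}\le2N_{\Phi}(f)$. His reverse inequality comes from the open mapping theorem and has no explicit constant.

\subsection{The optimal form of Urbanik's theorem}

Our first result is:

\begin{thm}\label{thm:gauge}
For every $f\in L^{\Phi}(\mu)$ with values in $\R$, $\mathbb{C}$ or a separable Hilbert space,
\[
\tfrac12N_{\Phi}(f)\le\|f\|_{*}\le N_{\Phi}(f).
\]
Both constants are optimal, already for real functions. More generally, if a norm depends only on $|f|$ and satisfies $c\|\cdot\|\le\|\cdot\|_{*}\le C\|\cdot\|$, then $C\ge2c$.
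\end{thm}

Many Young functions define the same space, so one would like the best constants for each of them. Here a \emph{Young function} is a convex $\Theta:\R_{+}\to\R_{+}$ that vanishes exactly at $0$. We call it \emph{subquadratic} if $\Theta(x)/x^{2}$ is non-increasing, as is the case for $\Phi$ and for $x^{p}$, $1\le p\le2$. Set
\[
\kappa(\lambda):=\frac{4}{\pi}\int_{0}^{1}\sqrt{1-r^{2}}\,e^{-2\lambda r^{2}}dr .
\]
Our main result reduces the problem to functions with at most three values.

\begin{thm}\label{thm:main}
Let $\|\cdot\|$ be the gauge norm or the Orlicz norm of a Young function $\Theta$, and let $\varphi(\lambda):=\|1_{A}\|$ for $\mu(A)=\lambda$. Let $f$ range over the non-zero real functions in $L^{\Phi}(\mu)\cap L^{\Theta}(\mu)$. Then
\begin{equation}\label{eq:mainlow}
\inf_{f}\frac{\|f\|_{*}}{\|f\|}=\inf_{\lambda>0}\frac{\lambda\kappa(\lambda)}{\varphi(\lambda)},
\end{equation}
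and the same holds for Hilbert space valued functions. If $\Theta$ is subquadratic, then
\begin{equation}\label{eq:mainup}
\sup_{f}\frac{\|f\|_{*}}{\|f\|}=\sup_{0<\lambda\le1/2}\frac{2\lambda e^{-\lambda}}{\varphi(\lambda)}.
\end{equation}
\end{thm}

For instance (Corollary \ref{cor:explicit}), for real $f$ and every $t>0$, the optimal inequalities are
\[
\frac{\kappa(t^{-2})}{t}\,K_{t}(f)\le\|f\|_{*}\le\max\Big(\frac2t,\sqrt{\frac2e}\Big)K_{t}(f).
\]
At $t=2$, the upper bound is Roy's, and the best reverse constant is $0.4445\ldots$ At $t=\sqrt{2e}$, the upper bound says that the constraint $\|g\|_{2}\le1$ in Roy's inequality can be tightened to $\|g\|_{2}\le\sqrt{2/e}$, and no further. Formula \eqref{eq:mainup} may fail if $\Theta$ is not subquadratic or if $f$ is complex (Section \ref{subsec:counter}).

\subsection{An inequality for infinitely divisible variables}

Theorem \ref{thm:gauge} and \eqref{eq:mainlow} have short proofs. Most of the work goes into \eqref{eq:mainup}, which rests on the following result.

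\begin{thm}\label{thm:ID}
Let $Y$ be a real centered infinitely divisible variable with variance $v<\infty$, and let $m\ge0$. Then
\[
2\,\E(m-Y)^{+}\le e^{2m+v-1}.
\]
Equality holds if and only if $m+v=\frac12$ and $Y+v$ is Poisson distributed with parameter $v$, up to a change of sign of $Y$ when $m=0$.
\end{thm}

Taking $m=0$ and rescaling, the mean absolute deviation of an infinitely divisible law is at most $\sqrt{2/e}=0.857\ldots$ times its standard deviation. The extremal law is Poisson with parameter $\frac12$, whereas the Gaussian gives $\sqrt{2/\pi}=0.797\ldots$

Let us situate these results. Klass \cite{Kla} found the asymptotically best constants, $\kappa(1)=0.673\ldots$ and $2$, in the comparison of the $L^{1}$-norm of real i.i.d.\ sums with the gauge of the non-convex function $\min(x^{2},x)$. He also treated Poissonized sums. In terms of $N_{\Phi}$, these constants give $0.336\ldots$ and $2$. Our lower bounds use a classical device, the Fourier representation of $\E|Y|$ combined with convexity, as in Haagerup \cite{Haa}.

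Without infinite divisibility, the counterpart of Theorem \ref{thm:ID} is Scarf's bound $\E|Y-m|\le\sqrt{v+m^{2}}$ \cite{Sca}. The closest statement we know is in a preprint of Li and Prokhorov \cite[Section 4]{LP}. They maximize the expected positive part of a sum of $n$ i.i.d.\ two-point variables of given mean and variance, and assert that the result is the maximum over all laws. The inequality of Theorem \ref{thm:ID} is the limit of that assertion as $n\to\infty$. We have not verified the assertion and do not use it.\footnote{The companion tail estimate, Proposition 1 in the version of \cite{LP} that we consulted, cannot hold as stated. By the central limit theorem it would bound the standard Gaussian tail at $z>0$ by $e^{-z^{2}}$.} A different functional, a time average of $L^{1}$-norms of compensated Poisson sums, is studied by Han and Wang \cite[Section 5.3]{HW}.

Our proof starts by varying the L\'evy characteristics of a maximizer, a method that Pinelis \cite{Pin} developed for moments of order greater than $2$. We then integrate the first order conditions along the exponential tilts of the maximizer.

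\section{Background on the Poisson space and Orlicz norms}

\subsection{Stochastic integrals}

We refer to \cite{LaPe} for Poisson processes and the Mecke formula. Let $(X^{*},\mathcal{A}^{*},\mu^{*})$ be the Poisson space over $(X,\mathcal{A},\mu)$ and $N$ its random measure. Functions may take values in a real separable Hilbert space with norm $|\cdot|$, which covers the complex case. The map $I_{1}$ is linear on $L^{\Phi}(\mu)=L^{1}(\mu)+L^{2}(\mu)$. It is given by $I_{1}(h)=N(h)-\mu(h)$ on $L^{1}(\mu)$, and it is an isometry from $L^{2}(\mu)$ into $L^{2}(\mu^{*})$. For real $f$,
\begin{equation}\label{eq:cf}
\E e^{itI_{1}(f)}=\exp\int_{X}(e^{itf}-1-itf)\,d\mu .
\end{equation}

Given $f\in L^{\Phi}(\mu)$, set $g:=f/\max(1,|f|)$, $h:=f-g$, $v:=\|g\|_{2}^{2}$ and $m:=\|h\|_{1}$. Since $\E|N(h)|\le m$, we have
\begin{equation}\label{eq:split}
\int_{X}\Phi(|f|)\,d\mu=v+2m,\qquad\|f\|_{*}\le m+\E|I_{1}(g)-\mu(h)|.
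\end{equation}

\subsection{Infinitely divisible variables}

By Kolmogorov's form of the L\'evy--Khintchine formula (see \cite{Sato}), the real centered infinitely divisible variables of finite variance are, in law, the variables $Y_{\rho}$ given by
\[
\E e^{itY_{\rho}}=\exp\int_{\R}\frac{e^{ity}-1-ity}{y^{2}}\,\rho(dy),
\]
where $\rho$ is a finite positive measure. Here and below, such quotients are extended to $y=0$ by continuity. The variance is $\rho(\R)$, the Gaussian part has variance $\rho(\{0\})$, and the L\'evy measure is $y^{-2}\rho(dy)$ on $\R\setminus\{0\}$. Adding measures corresponds to adding independent variables. If $\rho$ has compact support, the formula holds for all complex $t$.

\subsection{Orlicz norms}

For a Young function $\Theta$, the gauge norm $N_{\Theta}$ is defined like $N_{\Phi}$, and $L^{\Theta}(\mu)$ is the space where it is finite. With $\Theta^{*}(y):=\sup_{x\ge0}(xy-\Theta(x))$, the Orlicz norm is
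\[
\|f\|_{\Theta}:=\sup\Big\{\int_{X}|f|g\,d\mu,\ g\ge0,\ \int_{X}\Theta^{*}(g)\,d\mu\le1\Big\}.
\]
It is also given by Amemiya's formula (see \cite{HM}):
\begin{equation}\label{eq:Amemiya}
\|f\|_{\Theta}=\inf_{k>0}\frac1k\Big(1+\int_{X}\Theta(k|f|)\,d\mu\Big).
\end{equation}

\begin{rem}\label{rem:Kt}
The complementary function of the subquadratic function $t^{2}\Phi(x/(2t))$ is $y^{2}$ on $[0,t]$ and $+\infty$ beyond. Its Orlicz norm is therefore $K_{t}$. Since $\Phi^{*}(y)=y^{2}/4$ on $[0,2]$, we have $\|\cdot\|_{\Phi}=2K_{1}$. In \cite{Roy}, $y^{2}$ is used in place of $y^{2}/4$, so the norm written $\|\cdot\|_{\Phi}$ there is $K_{2}\le2K_{1}$. Our results cover both.
\end{rem}

\subsection{Two families of test functions}

\begin{lem}\label{lem:test}
Let $\lambda>0$.
\begin{enumerate}
\item If $\mu(A)=\lambda$ and $n=\lfloor\lambda\rfloor$, then $\|1_{A}\|_{*}=D(\lambda):=2e^{-\lambda}\lambda^{n+1}/n!$. In particular $D(\lambda)=2\lambda e^{-\lambda}$ for $\lambda\le1$.
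\item If $A$ and $B$ are disjoint, each of measure $\lambda/2$, then $\|1_{A}-1_{B}\|_{*}=\lambda\kappa(\lambda)$.
\item The function $\kappa$ decreases from $\kappa(0)=1$ to $\kappa(\infty)=0$, the function $\sqrt{\lambda}\,\kappa(\lambda)$ increases, and $\kappa(\lambda)\ge1-\lambda/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the sum $2\sum_{k\le n}(\lambda-k)e^{-\lambda}\lambda^{k}/k!$ telescopes.

For (2), $N(A)-N(B)$ has characteristic function $e^{-\lambda(1-\cos t)}$, and $|k|=\frac1\pi\int_{0}^{\pi}\frac{1-\cos kt}{1-\cos t}dt$ for $k\in\mathbb{Z}$. An integration by parts gives
\[
\|1_{A}-1_{B}\|_{*}=\frac1\pi\int_{0}^{\pi}\frac{1-e^{-\lambda(1-\cos t)}}{1-\cos t}dt=\frac\lambda\pi\int_{0}^{\pi}(1+\cos t)e^{-\lambda(1-\cos t)}dt,
\]
and we substitute $r=\sin(t/2)$.

In (3), the first claim is clear. The second follows by taking $r\sqrt{\lambda}$ as the variable of integration, and the third from $e^{-x}\ge1-x$.
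\end{proof}

\section{Lower bounds, the gauge norm of $\Phi$}

All our lower bounds come from one inequality.

\begin{prop}\label{prop:low}
Let $f\in L^{\Phi}(\mu)$ be Hilbert space valued, and let $w\ge0$ satisfy $\int_{X}w\,d\mu\le1$. Then
\[
\|f\|_{*}\ge\int_{X}|f|\,\kappa(1/w)\,d\mu .
\]
\end{prop}

\begin{proof}
Assume first that $f$ is real. From $|x|=\frac2\pi\int_{0}^{\infty}(1-\cos tx)\,t^{-2}dt$ and \eqref{eq:cf},
\[
\|f\|_{*}\ge\frac2\pi\int_{0}^{\infty}\Big(1-\exp\Big(-\int_{X}(1-\cos tf)\,d\mu\Big)\Big)\frac{dt}{t^{2}}.
\]
The function $1-e^{-z}$ is increasing, concave and zero at $0$. Jensen's inequality for the subprobability $w\,d\mu$ gives
\[
1-\exp\Big(-\int_{X}(1-\cos tf)\,d\mu\Big)\ge\int_{w>0}\big(1-e^{-(1-\cos tf)/w}\big)\,w\,d\mu .
\]
By Lemma \ref{lem:test}(2), $\frac2\pi\int_{0}^{\infty}(1-e^{-\lambda(1-\cos ta)})\,t^{-2}dt=|a|\lambda\kappa(\lambda)$ for real $a$. We conclude by Fubini's theorem.

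In general, let $P$ be the orthogonal projection on a finite dimensional subspace. Apply the real case to $\langle f,u\rangle$ and average over the unit vectors $u$ of this subspace. The average of $|\langle x,u\rangle|$ is a constant multiple of $|Px|$, so
\[
\|f\|_{*}\ge\E|PI_{1}(f)|\ge\int_{X}|Pf|\,\kappa(1/w)\,d\mu.
\]
Now let $P$ increase to the identity.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mainlow}]
Let $c$ be the right-hand side. By Lemma \ref{lem:test}(2), we only have to prove $\|f\|_{*}\ge c\|f\|$.

For the gauge norm, let $0<a<N_{\Theta}(f)$. As $\mu$ is non-atomic, there is a set $B$ such that $w:=1_{B}\Theta(|f|/a)$ has integral $1$. Where $w>0$ we have $\varphi(1/w)=a/|f|$, hence $|f|\kappa(1/w)\ge acw$. Proposition \ref{prop:low} gives $\|f\|_{*}\ge ac$, and we let $a$ tend to $N_{\Theta}(f)$.

For the Orlicz norm, let $g\ge0$ be such that $w:=\Theta^{*}(g)$ has integral at most $1$. Fix $x$ with $w(x)<\infty$ and a set $A$ of measure $\lambda\in(0,1/w(x))$. Testing $\|1_{A}\|_{\Theta}$ against $g(x)1_{A}$ gives $\varphi(\lambda)\ge\lambda g(x)$, hence $\kappa(\lambda)\ge cg(x)$. Letting $\lambda$ increase to $1/w(x)$, we get $\kappa(1/w)\ge cg$. Thus $\|f\|_{*}\ge c\int_{X}|f|g\,d\mu$, and we take the supremum over $g$.
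\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
For $N_{\Phi}$, we have $\varphi(\lambda)=2\lambda/(1+\lambda)$ if $\lambda\le1$ and $\varphi(\lambda)=\sqrt{\lambda}$ if $\lambda\ge1$. By Lemma \ref{lem:test}(3), the ratio $\lambda\kappa(\lambda)/\varphi(\lambda)$ is at least $\frac12(1+\lambda)(1-\frac\lambda2)\ge\frac12$ in the first case, and at least $\kappa(1)\ge\frac12$ in the second. The lower bound follows from \eqref{eq:mainlow}.

If $N_{\Phi}(f)=1$, then $v+2m=1$ in \eqref{eq:split}. Since $I_{1}(g)$ is centered and $|\mu(h)|\le m$, the Cauchy--Schwarz inequality yields
\[
\|f\|_{*}\le m+\sqrt{v+m^{2}}=m+(1-m)=1 .
\]

Finally, with $A$ and $B$ as in Lemma \ref{lem:test}(2), the functions $1_{A}+1_{B}$ and $1_{A}-1_{B}$ have the same modulus. For $\lambda\le1$, the ratio of their Poisson-Orlicz norms is $2e^{-\lambda}/\kappa(\lambda)$, which tends to $2$ as $\lambda\to0$. This proves $C\ge2c$, and with it the optimality of both constants.
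\end{proof}

\section{Square-integrable infinitely divisible variables}

In this section we prove Theorem \ref{thm:ID}. Its inequality says that
\[
F(m,\rho):=2\,\E(m-Y_{\rho})^{+}\,e^{-2m-\rho(\R)}
\]
never exceeds $F(\frac12,0)=1/e$.

\subsection{Extremal pairs}

\begin{defn}
Let $6\le R\le\infty$. A pair $(m,\rho)$ is \emph{$R$-extremal} if it maximizes $F$ among the pairs such that $m\ge0$ and $\rho$ is carried by $\{|y|\le R\}$.
\end{defn}

Such pairs exist when $R<\infty$. Indeed, $F\le2(m+\sqrt{v})e^{-2m-v}$ with $v=\rho(\R)$, so we may restrict $m$ and $v$ to a bounded range. The corresponding set of pairs is weakly compact. On it $F$ is continuous, because characteristic functions converge and second moments stay bounded.

We fix an $R$-extremal pair, where $R=\infty$ is allowed, and write
\[
Y:=Y_{\rho},\quad v:=\rho(\R),\quad Z:=Y-m,\quad L:=\E Z^{-},\quad p:=\PP(Z<0).
\]
Note that $2L\ge F(m,\rho)\ge1/e$. For $y\ne0$, let $\mathcal{E}_{y}$ be the event that $Z$ lies strictly between $0$ and $-y$.

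\begin{lem}\label{lem:Euler}
We have $\PP(Z=0)=0$. For $\rho$-a.e.\ $y\ne0$,
\begin{equation}\label{eq:Euler}
\PP(Z=-y)=0,\qquad\PP(\mathcal{E}_{y})=2L|y|,\qquad\E[Z+y\mid\mathcal{E}_{y}]=\frac y2 .
\end{equation}
If $\rho(\{0\})>0$, then $Z$ has a smooth density whose value at $0$ is $2L$.
\end{lem}

\begin{proof}
The function $V(x):=\E(Z+x)^{-}$ is convex and $1$-Lipschitz. If $\eta$ is carried by $\{|y|\le R\}$, comparing $\rho$ with $\rho+\eta$ gives
\begin{equation}\label{eq:add}
\E V(Y_{\eta})\le Le^{\eta(\R)}.
\end{equation}
We have $V(x)+V(-x)\ge2L+|x|\,\PP(Z=0)$. So for $\eta=\epsilon\delta_{0}$, the left-hand side of \eqref{eq:add} is at least $L+\sqrt{\epsilon/(2\pi)}\,\PP(Z=0)$. Letting $\epsilon\to0$ shows that $\PP(Z=0)=0$, and thus $V'(0)=-p$. Set
\[
H(y):=V(y)-L+py=\E\big[|Z+y|\,1_{\mathcal{E}_{y}}\big].
\]
For $\eta=\epsilon y^{2}\delta_{y}$, the variable $Y_{\eta}$ is $y$ times a centered Poisson variable of parameter $\epsilon$, and $\E V(Y_{\eta})=L+\epsilon H(y)+o(\epsilon)$. Therefore
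\begin{equation}\label{eq:H}
H(y)\le Ly^{2}\qquad\text{for }|y|\le R .
\end{equation}

Next fix $\epsilon>0$. Let $\eta$ be the restriction of $\rho$ to $\{|y|>\epsilon\}$, and set $\nu:=y^{-2}\eta$ and $\beta:=\int y\,d\nu$. The measures $\rho_{t}:=\rho+(t-1)\eta$, $t>0$, are admissible. With $Z':=Y_{\rho-\eta}-m$,
\[
\E(m-Y_{\rho_{t}})^{+}=e^{-t\nu(\R)}\sum_{n\ge0}\frac{t^{n}}{n!}\int\E(Z'+z-t\beta)^{-}\,\nu^{*n}(dz).
\]
The $n$-th integral is Lipschitz in $t$ with constant $|\beta|\nu(\R)^{n}$. It is differentiable at $t=1$ because $\PP(Z=0)=0$. So we may differentiate term by term at $t=1$, and the derivative is
\[
\int(V(y)-L)\,\nu(dy)+\beta p=\int H\,d\nu.
\]
By extremality it equals $L\eta(\R)=\int Ly^{2}d\nu$. With \eqref{eq:H}, and since $\epsilon$ is arbitrary, we get $H(y)=Ly^{2}$ for $\rho$-a.e.\ $y\ne0$.

Take such a $y$. Since $H(y)\le|y|$, we have $|y|\le1/L\le2e<R$. Near $y$, the convex function $H$ lies below a parabola that it touches at $y$. Hence $H$ is differentiable at $y$, with $H'(y)=2Ly$. Differentiability means that $\PP(Z=-y)=0$, and then $H'(y)=\operatorname{sgn}(y)\PP(\mathcal{E}_{y})$. This gives the second identity in \eqref{eq:Euler}. The third follows from $H(y)=Ly^{2}$, as $Z+y$ has the sign of $y$ on $\mathcal{E}_{y}$.

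If $\rho(\{0\})>0$, then $Z$ has a smooth density, equal to $V''(0)$ at $0$. The Gaussian variance can be varied in both directions, and the heat equation gives $\frac12V''(0)=L$.
\end{proof}

\begin{lem}\label{lem:support}
If $m=0$, then $\rho$ is carried by $[-1,1]$. If $m>0$, then $p=2L$ and $\rho$ is carried by $[0,1]$.
\end{lem}

\begin{proof}
By \eqref{eq:H}, $0\le V(1)\le2L-p$. For $\rho$-a.e.\ $y>0$ we get $2Ly=\PP(\mathcal{E}_{y})\le p\le2L$, so $y\le1$. If $m=0$, the same applies to $-Y$, which is also extremal because $\E Y^{+}=\E Y^{-}$.

If $m>0$, the derivative of $F$ in $m$ vanishes, that is, $p=2L$. Then $V(1)=0$, so $Z\ge-1$ almost surely. If $\rho$ charged $(-\infty,0)$, then $Z$ would have an independent summand that is unbounded below, which is impossible.
\end{proof}

\subsection{Exponential tilting}

As $\rho$ has compact support, we can define, for real $s$,
\[
C(s):=\log\E e^{sY}=\int\frac{e^{sy}-1-sy}{y^{2}}\,\rho(dy),\qquad Q(s):=\frac{\E[e^{sZ}1_{Z>0}]}{\E e^{sZ}} .
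\]
The function $Q$ takes values in $[0,1]$. So the following lower bound on $Q'$ will give an upper bound on $L$.

\begin{prop}\label{prop:tilt}
We have $m+v=\frac12$ and, for all $s\in\R$,
\begin{equation}\label{eq:tilt}
Q'(s)\ge2L\,e^{ms-C(s)}\int e^{sy/2}\rho(dy).
\end{equation}
\end{prop}

\begin{proof}
Let $\chi(z):=e^{sz}1_{z>0}$. By Lemma \ref{lem:Euler}, for $\rho$-a.e.\ $y\ne0$,
\begin{equation}\label{eq:quot}
\frac{\E\chi(Z+y)-\E\chi(Z)}{y}=\frac{e^{sy}-1}{y}\,\E\chi(Z)+2L\,\E\big[e^{s(Z+y)}\mid\mathcal{E}_{y}\big].
\end{equation}
This is bounded for $|y|\le1$. By Jensen's inequality and \eqref{eq:Euler}, the last term is at least $2Le^{sy/2}$. If $\rho(\{0\})>0$, we read the quotient at $y=0$ as a derivative, and its value is $s\,\E\chi(Z)+2L$.

We now use the covariance identity
\[
\E[Y\chi(Z)]=\int\frac{\E\chi(Z+y)-\E\chi(Z)}{y}\,\rho(dy).
\]
To justify it, replace the factor $Y$ by the compensated sum of its jumps of modulus greater than $\epsilon$. The Mecke formula then gives the integral over $\{|y|>\epsilon\}$. The Gaussian part of $Y$ gives the contribution of $y=0$, by integration by parts. We can let $\epsilon\to0$ because $\chi(Z)$ is square-integrable and \eqref{eq:quot} is bounded.

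Integrating \eqref{eq:quot}, we obtain
\[
\E[Y\chi(Z)]-C'(s)\,\E\chi(Z)\ge2L\int e^{sy/2}\rho(dy),
\]
with equality at $s=0$. Since $Q(s)=e^{ms-C(s)}\E\chi(Z)$, the left-hand side is $e^{C(s)-ms}Q'(s)$. This proves \eqref{eq:tilt}.

At $s=0$, the equality reads $2Lv=\E[Y1_{Z>0}]=-\E[Y1_{Z<0}]=L-mp$. By Lemma \ref{lem:support}, $mp=2Lm$ in all cases, so $v=\frac12-m$.
\end{proof}

\subsection{Two integral inequalities}

The first inequality will handle the case $m>0$. For $s,y\ge0$, set
\[
\ell_{y}(s):=\frac{e^{-sy}-1+sy}{y^{2}}=\int_{0}^{s}(s-r)e^{-ry}dr .
\]

\begin{lem}\label{lem:one}
Let $0<v\le\frac12$ and let $\tau$ be a probability on $[0,1]$. Then
\[
v\int_{0}^{\infty}\exp\Big(-\big(\tfrac12-v\big)s-v\int\ell_{y}(s)\,\tau(dy)\Big)\Big(\int e^{-sy/2}\tau(dy)\Big)ds\ge e^{v}-1,
\]
with equality only if $\tau=\delta_{1}$.
\end{lem}

\begin{proof}
Let $\theta:=\int(1-y)\,\tau(dy)$. By convexity in $y$,
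\[
\int\ell_{y}\,\tau(dy)\le\ell_{1}+\theta(\ell_{0}-\ell_{1}),\qquad\int e^{-sy/2}\tau(dy)\ge e^{-s(1-\theta)/2}.
\]
Set $w(s):=v\exp(-s+v(1-e^{-s}))$, whose integral over $\R_{+}$ is $e^{v}-1$. As $\ell_{0}\ge\ell_{1}$ and $v\le\frac12$, the left-hand side in the lemma is at least
\[
\int_{0}^{\infty}w\,e^{\frac\theta2(s-\ell_{0}+\ell_{1})}ds\ge e^{v}-1+\frac\theta2\int_{0}^{\infty}w\,\big(s-(\ell_{0}-\ell_{1})\big)\,ds .
\]
Now $ve^{-s}\le w(s)\le\sqrt{e}\,ve^{-s}$ and $\int_{0}^{\infty}e^{-s}\ell_{y}(s)\,ds=1/(1+y)$. So the last integral is at least $v(1-\sqrt{e}/2)>0$.
\end{proof}

The case $m=0$ is more delicate. For a probability $\tau$ on $[-1,1]$, set
\[
\Lambda_{y}(u):=\frac{e^{2uy}-1-2uy}{2y^{2}},\qquad\Lambda(u):=\int\Lambda_{y}(u)\,\tau(dy),
\]
\[
J(\tau):=\int_{\R}e^{-\Lambda(u)}\Big(\int e^{uy}\tau(dy)\Big)du .
\]

\begin{lem}\label{lem:two}
We have $J(\tau)\ge\sqrt{e}$, with equality only if $\tau=\delta_{1}$ or $\tau=\delta_{-1}$.
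\end{lem}

\begin{proof}
For $|y|\le1$, let
\[
r_{y}(u):=\frac{\sinh uy}{y\sinh u}=\prod_{n\ge1}\frac{1+y^{2}u^{2}/(n\pi)^{2}}{1+u^{2}/(n\pi)^{2}} .
\]
This function is even in $u$ and non-increasing in $|u|$. It satisfies
\begin{equation}\label{eq:r}
r_{y}(u)\ge e^{-(1-y^{2})u^{2}/6},\qquad1-r_{y}(u)\ge(1-y^{2})\Big(1-\frac{u}{\sinh u}\Big).
\end{equation}
The first inequality follows from the product, since $\log(1+\cdot)$ is $1$-Lipschitz on $\R_{+}$. The second follows from the power series of $\sinh$, since $1-y^{2n}\ge1-y^{2}$ for $n\ge1$.

Writing $e^{uy}=e^{uy}r_{y}(u)+e^{uy}(1-r_{y}(u))$ splits $J$ into $J_{1}+J_{2}$. We show that $J_{1}$ is concave in $\tau$ and falls only slightly short of $\sqrt{e}$, and that $J_{2}$ makes up the difference.

\emph{Step 1: concavity of $J_{1}$.} We have $e^{uy}r_{y}(u)=\Lambda_{y}'(u)/(2\sinh u)$. Also $\Lambda\ge0$, and $\Lambda(u)=O(u^{2})$ near $0$. Integrating by parts on each half-line,
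\[
J_{1}(\tau)=\int_{\R}\frac{\Lambda'(u)e^{-\Lambda(u)}}{2\sinh u}du=\int_{\R}\big(1-e^{-\Lambda(u)}\big)\frac{\cosh u}{2\sinh^{2}u}du .
\]
Jensen's inequality now gives
\begin{equation}\label{eq:concave}
J_{1}(\tau)\ge\int J_{1}(\delta_{y})\,\tau(dy).
\end{equation}

\emph{Step 2: point masses.} We claim that
\begin{equation}\label{eq:point}
J_{1}(\delta_{y})\ge\sqrt{e}-0.042\,(1-y^{2}).
\end{equation}
The left-hand side is even and continuous in $y$, so we assume $0<y\le1$. Put $\lambda:=1/(2y^{2})\ge\frac12$. Let $U$ have density $e^{uy-\Lambda_{y}(u)}/J(\delta_{y})$. The substitution $x=\lambda e^{2uy}$ shows that $\lambda e^{2Uy}$ has the Gamma law of shape $\lambda+\frac12$, and that
\begin{equation}\label{eq:j}
J(\delta_{y})=j(\lambda):=2^{-1/2}e^{\lambda}\lambda^{-\lambda}\,\Gamma\big(\lambda+\tfrac12\big),\qquad j\big(\tfrac12\big)=\sqrt{e}.
\end{equation}
Let $\psi:=\Gamma'/\Gamma$ and $\xi(\lambda):=(\log j)'(\lambda)=\psi(\lambda+\frac12)-\log\lambda$. The logarithm of a Gamma variable of shape $a$ has mean $\psi(a)$ and variance $\psi'(a)$. Hence
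\[
\E U^{2}=\frac\lambda2\Big(\psi'\big(\lambda+\tfrac12\big)+\xi(\lambda)^{2}\Big)=\frac12+\frac\lambda2\big(\xi'(\lambda)+\xi(\lambda)^{2}\big).
\]
Gauss's integral for $\psi$ and Frullani's integral for the logarithm give
\[
\xi(\lambda)=\int_{0}^{\infty}e^{-\lambda t}\,t\,k(t)\,dt,\qquad k(t):=\frac1{t^{2}}\Big(1-\frac{t/2}{\sinh(t/2)}\Big).
\]
Since $k(t)=\frac14\int_{0}^{1}z(1-z)\,r_{z}(t/2)\,dz$, the function $k$ is positive, non-increasing and at most $\frac1{24}$. This has two consequences.

First, by the Cauchy--Schwarz inequality,
\[
\xi(\lambda)^{2}\le-\xi'(\lambda)\int_{0}^{\infty}e^{-\lambda t}k(t)\,dt\le-\xi'(\lambda),
\]
so $\E U^{2}\le\frac12$.

Second, $\lambda^{2}\xi(\lambda)=\int_{0}^{\infty}e^{-t}\,t\,k(t/\lambda)\,dt$ is non-decreasing in $\lambda$. As $\xi(\frac12)=\log2-\gamma$, where $\gamma$ is Euler's constant,
\[
\log\frac{j(\lambda)}{\sqrt{e}}\ge\frac{\log2-\gamma}{4}\int_{1/2}^{\lambda}\frac{dx}{x^{2}}=\frac{\log2-\gamma}{2}\,(1-y^{2}).
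\]

By \eqref{eq:r} and Jensen's inequality, it follows that
\[
J_{1}(\delta_{y})=j(\lambda)\,\E r_{y}(U)\ge j(\lambda)\,e^{-(1-y^{2})/12}\ge\sqrt{e}\,\big(1-c_{0}(1-y^{2})\big),
\]
where $c_{0}:=\frac1{12}-\frac12(\log2-\gamma)<0.0254$. As $\sqrt{e}\,c_{0}<0.042$, this proves \eqref{eq:point}.

\emph{Step 3: the term $J_{2}$.} We have
\[
\tfrac12\big(\Lambda(u)+\Lambda(-u)\big)=\int\frac{\sinh^{2}uy}{y^{2}}\,\tau(dy)\le\sinh^{2}u .
\]
So the average of $e^{uy-\Lambda(u)}$ and $e^{-uy-\Lambda(-u)}$ is at least $e^{-\sinh^{2}u}$. With \eqref{eq:r}, we get
\[
J_{2}(\tau)\ge c_{1}\int(1-y^{2})\,\tau(dy),\qquad c_{1}:=\int_{\R}e^{-\sinh^{2}u}\Big(1-\frac{u}{\sinh u}\Big)du .
\]
For $u>0$,
\[
\sinh u-u=\int_{0}^{u}\frac{\sinh^{2}t\,\cosh t}{\cosh t\,(1+\cosh t)}dt\ge\frac{\sinh^{3}u}{3\cosh u\,(1+\cosh u)} .
\]
The substitution $x=\sinh u$ therefore gives
\[
c_{1}\ge\frac13\int_{\R}\frac{x^{2}e^{-x^{2}}}{(1+x^{2})(1+\sqrt{1+x^{2}})}dx .
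\]
The measure $x^{2}e^{-x^{2}}dx$ has mass $\sqrt{\pi}/2$, and after normalization $x^{2}$ has mean $\frac32$. The function $z\mapsto(1+z)^{-1}(1+\sqrt{1+z})^{-1}$ is convex, being a product of positive decreasing convex functions. Hence
\[
c_{1}\ge\frac{\sqrt{\pi}}{15\,(1+\sqrt{5/2})}>0.045 .
\]

The three steps together give $J(\tau)\ge\sqrt{e}+0.003\int(1-y^{2})\,\tau(dy)$. If $J(\tau)=\sqrt{e}$, then $\tau$ is carried by $\{-1,1\}$ and \eqref{eq:concave} is an equality. Since $1-e^{-z}$ is strictly concave and $\Lambda_{1}\ne\Lambda_{-1}$, the measure $\tau$ is then a point mass.
\end{proof}

\subsection{The value of the maximum}

\begin{proof}[Proof of Theorem \ref{thm:ID}]
Let $(m,\rho)$ be $R$-extremal. Since $m+v=\frac12$, we have $F(m,\rho)=2Le^{v-1}$. We show that $2L\le e^{-v}$.

If $m=0$, then $\tau:=2\rho$ is a probability on $[-1,1]$ and $C(2u)=\Lambda(u)$. Integrating \eqref{eq:tilt} over $\R$ and using Lemma \ref{lem:two},
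\[
1\ge2L\,J(\tau)\ge2L\sqrt{e}.
\]
If $0<m<\frac12$, then $\tau:=\rho/v$ is a probability on $[0,1]$, and $Q(0)=1-p=1-2L$. Integrating \eqref{eq:tilt} over $(-\infty,0)$ and using Lemma \ref{lem:one},
\[
1-2L\ge2L\,(e^{v}-1).
\]
If $m=\frac12$, then $\rho=0$ and $2L=1$.

In all cases $F(m,\rho)\le1/e$. The maximum is at least $1/e$, so equality holds throughout. By the two lemmas, $\rho=v\delta_{1}$, or else $m=0$ and $\rho=\frac12\delta_{-1}$.

Extremal pairs exist for finite $R$, so $F\le1/e$ whenever $\rho$ has compact support. Truncating $\rho$ approximates $Y_{\rho}$ in $L^{2}$, so the bound holds for all $\rho$. A pair that achieves equality is then $\infty$-extremal, and has the form just described. Conversely, for these pairs $2\,\E(m-Y)^{+}=e^{-v}=e^{2m+v-1}$.
\end{proof}

\section{Integrable stochastic integrals, upper bounds}

\subsection{Comparison with an indicator function}

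\begin{prop}\label{prop:exp}
For every real $f\in L^{\Phi}(\mu)$,
\[
\|f\|_{*}\le\exp\Big(\int_{X}\Phi(|f|)\,d\mu-1\Big).
\]
\end{prop}

\begin{proof}
We use \eqref{eq:split} and set $Y:=I_{1}(g)$. The function $b\mapsto\E|Y-b|$ is convex and $\mu(h)\in[-m,m]$. Therefore
\[
\|f\|_{*}\le m+\max_{\pm}\E|m\pm Y|=\max_{\pm}2\,\E(m\pm Y)^{+}\le e^{2m+v-1},
\]
by Theorem \ref{thm:ID} applied to $Y$ and to $-Y$.
\end{proof}

As a consequence, one indicator does at least as well as $f$ for all subquadratic Young functions at once.

\begin{prop}\label{prop:compare}
Let $f\in L^{\Phi}(\mu)$ be real and non-zero. There exist $a>0$ and a set $A$ with $0<\mu(A)\le\frac12$ such that $\|f\|_{*}\le\|a1_{A}\|_{*}$ and, for every subquadratic Young function $\Theta$,
\[
\int_{X}\Theta(a1_{A})\,d\mu\le\int_{X}\Theta(|f|)\,d\mu .
\]
\end{prop}

\begin{proof}
The class of subquadratic functions is stable under dilations, so the statement is invariant under scaling of $f$. The map $k\mapsto\int_{X}\min(k^{2}f^{2},k|f|)\,d\mu$ increases continuously from $0$ to $\infty$. We may thus assume that $g:=\min(|f|,1)$ satisfies $\int_{X}|f|g\,d\mu=\frac12$.

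Set $\lambda:=\int_{X}g^{2}d\mu\in(0,\frac12]$ and $a:=1/(2\lambda)$, and choose $A$ of measure $\lambda$. Since $\Phi(|f|)=2|f|g-g^{2}$, we have $\int_{X}\Phi(|f|)\,d\mu=1-\lambda$. By Proposition \ref{prop:exp} and Lemma \ref{lem:test}(1),
\[
\|f\|_{*}\le e^{-\lambda}=\|a1_{A}\|_{*}.
\]
Under the probability $g^{2}d\mu/\lambda$, the function $|f|/g$ has mean $a$. Hence
\[
\lambda\Theta(a)\le\int_{f\ne0}\Theta(|f|/g)\,g^{2}d\mu\le\int_{X}\Theta(|f|)\,d\mu .
\]
The first step is Jensen's inequality. The second holds because $g\le1$ and $\Theta$ is subquadratic.
\end{proof}

We can now complete the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of \eqref{eq:mainup}]
Indicator functions show that the left-hand side is at least the right-hand side. Conversely, take $a$ and $A$ from Proposition \ref{prop:compare} and apply it to every function $\Theta(k\,\cdot)$, $k>0$. This gives $\|a1_{A}\|\le\|f\|$, by definition for the gauge norm and by \eqref{eq:Amemiya} for the Orlicz norm. So $\|f\|_{*}/\|f\|\le\|1_{A}\|_{*}/\|1_{A}\|$, with $\mu(A)\le\frac12$.
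\end{proof}

\subsection{Explicit constants}

\begin{cor}\label{cor:explicit}
The following inequalities hold for real functions, and all of them are optimal.
\begin{enumerate}
\item For $t>0$ and $f\in L^{\Phi}(\mu)$,
\[
t^{-1}\kappa(t^{-2})\,K_{t}(f)\le\|f\|_{*}\le\max\big(2/t,\sqrt{2/e}\big)\,K_{t}(f).
\]
In particular, the best constants are $\frac12\kappa(\frac14)=0.4445\ldots$ and $1$ for $K_{2}$. They are $\frac12\kappa(1)=0.3368\ldots$ and $1$ for $\|\cdot\|_{\Phi}=2K_{1}$.
\item For $1<p\le2$, $q=p/(p-1)$ and $f\in L^{p}(\mu)$,
\[
\|f\|_{*}\le2(eq)^{-1/q}\|f\|_{p}.
\]
\item For $s>0$ and $\int_{X}\Phi(|f|)\,d\mu\le s$,
\[
\|f\|_{*}\le\begin{cases}\sqrt{2s/e}&\text{if }s\le\frac12,\\ e^{s-1}&\text{if }\frac12\le s\le1,\\ s&\text{if }s\ge1.\end{cases}
\]
\end{enumerate}
\end{cor}

\begin{proof}
We apply Theorem \ref{thm:main}. In (1), $\varphi(\lambda)=\min(\sqrt{\lambda},t\lambda)$. By Lemma \ref{lem:test}(3), the function $\max(\sqrt{\lambda}\,\kappa(\lambda),\kappa(\lambda)/t)$ is smallest at $\lambda=t^{-2}$. The suprema of $2\sqrt{\lambda}\,e^{-\lambda}$ and $2e^{-\lambda}/t$ on $(0,\frac12]$ are $\sqrt{2/e}$ and $2/t$.

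In (2), we use the gauge norm of $x^{p}$. The function $2\lambda^{1/q}e^{-\lambda}$ is largest at $\lambda=1/q\le\frac12$.

In (3), we use the gauge norm of $\Phi/s$. The ratio $2\lambda e^{-\lambda}/\varphi(\lambda)$ is $(s+\lambda)e^{-\lambda}$ for $\lambda\le s$ and $2\sqrt{s\lambda}\,e^{-\lambda}$ for $\lambda\ge s$. In the three cases, its supremum is reached at $\lambda=\frac12$, at $\lambda=1-s$, and as $\lambda\to0$.
\end{proof}

\subsection{The assumptions in the upper bound}\label{subsec:counter}

\begin{example}
Formula \eqref{eq:mainup} fails for some Young functions defining $L^{\Phi}(\mu)$, even if the supremum on the right is taken over all $\lambda>0$. For $k\ge3$, let $\Theta_{k}(x)$ be $\frac32x^{2}$ on $[0,1]$ and $\frac32+k(x-1)$ beyond. We claim that, for every set $A$ of measure $\lambda\in(0,\infty)$,
\begin{equation}\label{eq:ind}
\frac{\|1_{A}\|_{*}}{N_{\Theta_{k}}(1_{A})}=D(\lambda)\,\Theta_{k}^{-1}(1/\lambda)\le D\big(\tfrac23\big)+\frac2k .
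\end{equation}
For $\lambda\le\frac23$, this follows from $\Theta_{k}^{-1}(1/\lambda)\le1+1/(k\lambda)$. For $\lambda\ge\frac23$, we have $\Theta_{k}^{-1}(1/\lambda)=\sqrt{2/(3\lambda)}$, so it suffices to see that $D(\lambda)/\sqrt{\lambda}$ is largest at $\frac23$ on this range. It exceeds $0.83$ there and decreases on $[\frac23,1]$. On $[n,n+1]$, $n\ge1$, its maximum is $\sqrt2/j(n+\frac12)\le\sqrt2/j(\frac32)<0.82$, because the function $j$ of \eqref{eq:j} increases.

Now take disjoint sets with $\mu(B)=\epsilon$ and $\mu(A)=\alpha:=\frac23-\frac49\epsilon$, and let $f:=1_{A}-\frac23\,1_{B}$. Then $N_{\Theta_{k}}(f)=1$ for every $k$. Let $\mathfrak{A}$ be the union of the events $\{N(A)=0\}$ and $\{N(A)=N(B)=1\}$. As $I_{1}(f)$ is centered,
\begin{align*}
\|f\|_{*}\ge-2\,\E[I_{1}(f)1_{\mathfrak{A}}]&=2\alpha e^{-\alpha}\Big(1+\epsilon e^{-\epsilon}\big(\alpha-\tfrac23\epsilon-\tfrac13\big)\Big)\\
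&=D\big(\tfrac23\big)+\tfrac4{27}e^{-2/3}\epsilon+O(\epsilon^{2}).
\end{align*}
This exceeds the bound in \eqref{eq:ind} if we choose $\epsilon$ small and then $k$ large.
\end{example}

\begin{example}
Formula \eqref{eq:mainup} also fails for complex functions. Let $f_{n}:=(1_{A_{n}}+i1_{B_{n}})/\sqrt{2n}$, where $A_{n}$ and $B_{n}$ are disjoint and of measure $n$. Then $\|f_{n}\|_{2}=1$, and the central limit theorem gives $\|f_{n}\|_{*}\to\sqrt{\pi}/2>\sqrt{2/e}$.
\end{example}

\section{Duality and transfer operators}

The dual of $(L^{\Phi}(\mu),\|\cdot\|_{*})$ is described in \cite{Roy} through the projection on the first chaos. This is the map $\pi:L^{2}(\mu^{*})\to L^{2}(\mu)$ defined by $\int_{X}\pi(G)f\,d\mu=\E[G\,I_{1}(f)]$ for $f\in L^{2}(\mu)$. We obtain its exact norms on real bounded variables.

\begin{cor}
For every real $G\in L^{\infty}(\mu^{*})$ and $2\le q<\infty$,
\[
\|\pi(G)\|_{q}\le2(eq)^{-1/q}\|G\|_{\infty}.
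\]
Equality holds for $G=1-2\cdot1_{N(A)=0}$ with $\mu(A)=1/q$.
\end{cor}

\begin{proof}
Test against real $f\in L^{p}(\mu)\cap L^{2}(\mu)$ and use Corollary \ref{cor:explicit}(2). For the given $G$, we have $\pi(G)=2e^{-1/q}1_{A}$.
\end{proof}

\begin{rem}
Let $T$ preserve $\mu$. Let $\widehat{T}$ be its transfer operator, extended to $L^{\Phi}(\mu)$, and let $\widehat{T_{*}}$ be that of its Poisson suspension. Roy \cite{Roy} proves that $\widehat{T_{*}}I_{1}(f)=I_{1}(\widehat{T}f)$, and that $T$ is remotely infinite exactly when $\|\widehat{T}^{n}f\|_{*}\to0$ for all $f\in L^{\Phi}(\mu)$. Theorem \ref{thm:gauge} gives, for every $n$,
\[
\tfrac12N_{\Phi}(\widehat{T}^{n}f)\le\big\|\widehat{T_{*}}^{\,n}I_{1}(f)\big\|_{L^{1}(\mu^{*})}\le N_{\Phi}(\widehat{T}^{n}f).
\]
So the rate of convergence of a stochastic integral in the suspension can be read on the base up to a factor $2$. The same holds for Birkhoff averages.
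\end{rem}

\section{Conclusion}

The gauge norm $N_{\Phi}$ approximates the Poisson-Orlicz norm as closely as any norm depending only on $|f|$ can. For real functions and any subquadratic Young function, both optimal constants reduce to problems in one real variable. Two questions about the upper constant are not settled here: its value for Young functions that are not subquadratic, and its value for complex functions and a general Young function. The examples of Section \ref{subsec:counter} show that indicator functions do not suffice in either case.

\end{document}
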